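\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\epsilon}
\newcommand{\Pe}{\mathcal{P}_\epsilon}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Hm}{\mathcal{H}^{N-1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\begin{center}
{\bf\Large Sharp existence, concentration and shape of solutions\\[1mm] to a singularly perturbed $1$-Laplacian problem in $\R^N$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the equation $-\eps\Delta_1u+V(x)u/|u|=f(u)$ in $\R^N$, for which Alves and Pimenta found, when $\eps$ is small, a solution concentrating at a global minimum of $V$. For every $\eps>0$, every locally bounded $V\ge0$ and every continuous $f$ with $f(0)=0$, we give a necessary and sufficient condition for the existence of a nontrivial solution. We also show that solutions concentrate at arbitrarily prescribed points. Solutions which are in addition stationary under inner variations can concentrate only at critical points of $V$. We construct them at any finite family of topologically nontrivial critical sets, under a condition on $f$ weaker than that of Berestycki and Lions. Finally, for increasing $f$ we prove that every ground state is a multiple of a characteristic function, and we determine its limiting shape and location, with uniqueness in the model case.
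\end{abstract}

\section{Introduction and main results}

Standing waves of the nonlinear Schr\"odinger equation lead to the problem
$$
-\eps^2\Delta u+V(x)u=f(u)\quad\mbox{in }\R^N,
$$
whose behavior as $\eps\to0$ is by now well understood. Floer and Weinstein \cite{FW} constructed solutions concentrating at a nondegenerate critical point of $V$. Rabinowitz \cite{Ra} obtained ground states when $\liminf_{|x|\to\infty}V>\inf V>0$, and Wang \cite{Wa} showed that they concentrate at global minima. Local minima and other topologically nontrivial critical points were reached by del Pino and Felmer \cite{DF1,DF2} and by Li \cite{Li}. Nonlinearities of Berestycki--Lions type were treated by Byeon and Jeanjean \cite{BJ} and by Byeon and Tanaka \cite{BT}.

Alves and Pimenta \cite{AP} began the corresponding study for
\begin{equation}\label{P}
-\eps\Delta_1u+V(x)\frac{u}{|u|}=f(u)\quad\mbox{in }\R^N,\qquad u\in BV(\R^N),
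\end{equation}
where $N\ge2$ and $\Delta_1u=\dv(Du/|Du|)$. They take $V$ bounded and satisfying Rabinowitz's condition, and $f$ of class $C^1$, increasing, subcritical and satisfying the Ambrosetti--Rabinowitz condition. Their main theorem gives, for small $\eps$, a solution concentrating at a global minimum of $V$. Li and Liu \cite{LL1} later obtained existence, concentration and exponential decay by nonsmooth critical point theory; see the account in \cite{LL2}. Steep wells and periodic potentials are considered in \cite{AFP,WCL}, and an autonomous problem of Berestycki--Lions type in \cite{Al}. We know of no earlier result for \eqref{P} on concentration at maxima or saddle points of $V$, or on the exact form of the ground states.

Throughout the paper we assume only
\begin{itemize}
\item[$(H)$] $V\in L^\infty_{loc}(\R^N)$, $V\ge0$, $f\in C(\R)$ and $f(0)=0$.
\end{itemize}
We write $F(t)=\int_0^tf$, $V_0=\essinf V$, $1^*=N/(N-1)$ and $\omega=|B_1|$. On the space $X=\{u\in BV(\R^N):Vu\in L^1\}$ we set
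$$
\|u\|_\eps=\eps\int_{\R^N}|Du|+\int_{\R^N}V|u|\,dx,\qquad I_\eps(u)=\|u\|_\eps-\int_{\R^N}F(u)\,dx .
$$
As in \cite{AP}, a function $u\in X$ is a \emph{solution} of \eqref{P} if, for all $w\in X$, we have $f(u)w\in L^1$ and
\begin{equation}\label{sol}
\|w\|_\eps-\|u\|_\eps\ge\int_{\R^N}f(u)(w-u)\,dx .
\end{equation}
We call a solution \emph{stationary} if moreover $F(u)\in L^1$ and
$$
\frac{d}{d\tau}\Big|_{\tau=0}I_\eps\big(u\circ(\mathrm{id}+\tau Y)^{-1}\big)=0\quad\mbox{for all }Y\in C_c^\infty(\R^N,\R^N).
$$

Three features of the problem shape our approach.
\begin{itemize}
\item Under $(H)$ there is neither a mountain pass geometry nor any compactness. We therefore work with sets instead of Palais--Smale sequences.
\item Translations are not continuous in the norm of $BV$, and \eqref{sol} does not imply stationarity. The two notions turn out to have quite different concentration points.
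\item A critical point of $I_\eps$ among the functions $t\chi_E$ need not satisfy \eqref{sol}. A global inequality for the subsets of $E$ has to be proved as well.
\end{itemize}

Let $\mathcal A$ be the class of sets $E$ with $\chi_E\in X\setminus\{0\}$, let $P$ denote the perimeter, and put
$$
\Pe(E)=\eps P(E)+\int_EV\,dx,\qquad \lambda_\eps=\inf_{E\in\mathcal A}\frac{\Pe(E)}{|E|}.
$$
Our first result settles the question of existence.

\begin{theorem}\label{T1}
Assume $(H)$.
\begin{itemize}
\item[(a)] Let $\eps>0$. If $f(t)\sgn t>\lambda_\eps$, then $t\chi_E$ solves \eqref{P} for some bounded $E\in\mathcal A$. If there is no such $t$, then \eqref{P} has a nontrivial solution if and only if $\lambda_\eps$ is attained and $f(t)\sgn t=\lambda_\eps$ for some $t\neq0$.
\item[(b)] Let $V_0>0$. Let $x_1,\dots,x_k$ be any distinct points, and let $t_1,\dots,t_k$ satisfy
$$f(t_i)\sgn t_i>\overline V(x_i):=\lim_{\rho\to0}\esssup_{B_\rho(x_i)}V.$$
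Then there are $R,c>0$ such that, for all small $\eps$, problem \eqref{P} has a solution
$$
u_\eps=\sum_{i=1}^kt_i\chi_{E_{i,\eps}},\qquad E_{i,\eps}\subset B_{\eps R}(x_i),\quad|E_{i,\eps}|\ge c\,\eps^N .
$$
\end{itemize}
\end{theorem}

The hypotheses of \cite{AP} imply $f(t)\to\infty$ as $t\to\infty$. This property alone now gives a continuum of solutions for every $\eps$ and, if $V_0>0$, concentration at every point. In particular Theorem \ref{T1} contains Theorems 1 and 2 of \cite{AP}.

The geometry of $V$ comes back into play for stationary solutions. Let $\Lambda$ be a smooth bounded open set, with $V$ of class $C^1$ near $\overline\Lambda$. We say that $m$ is an \emph{essential critical value} of $V$ in $\Lambda$ if one of the following conditions, modelled on \cite{DF2} and \cite{Li}, holds.
\begin{itemize}
\item[$(V_L)$] There are compact sets $Q_0\subset Q\subset\overline\Lambda$, with $Q\ne\emptyset$, such that
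$$
m=\inf\Big\{\max_QV\circ\gamma:\ \gamma\in C(Q,\overline\Lambda),\ \gamma|_{Q_0}=\mathrm{id}\Big\}>\sup_{Q_0}V,
$$
and the tangential gradient of $V$ does not vanish on $\partial\Lambda\cap\{V=m\}$.
\item[$(V_D)$] $\nabla V\neq0$ on $\partial\Lambda$, $\deg(\nabla V,\Lambda,0)\ne0$, and $V=m$ at all critical points in $\Lambda$.
\end{itemize}
Condition $(V_L)$ covers the case $\min_{\overline\Lambda}V<\min_{\partial\Lambda}V$, with $Q$ a point and $Q_0=\emptyset$, and the case $\max_{\overline\Lambda}V>\max_{\partial\Lambda}V$, with $Q=\overline\Lambda$ and $Q_0=\partial\Lambda$. Condition $(V_D)$ covers every nondegenerate critical point. On $f$ we impose a condition at a single point:
\begin{itemize}
\item[$(F_m)$] there is $T>0$ such that $F(T)>mT$ and $T(f(T)-m)<1^*(F(T)-mT)$.
\end{itemize}
In terms of the function
$$
h(t,v)=\frac{F(t)-v|t|}{|t|^{1^*}},
$$
this reads $h(T,m)>0>\partial_th(T,m)$. It follows from the Berestycki--Lions conditions, namely $F(t)>mt$ for some $t>0$ and $\limsup_{t\to\infty}F(t)/t^{1^*}\le0$. It also holds for the critical nonlinearity
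\begin{equation}\label{crit}
f(t)=|t|^{1^*-2}t+\mu|t|^{p-2}t,\qquad\mbox{for all }\mu>0\mbox{ and }1<p<1^*.
\end{equation}

\begin{theorem}\label{T2}
Assume $(H)$ and $V_0>0$.
\begin{itemize}
\item[(a)] Let $\Lambda_1,\dots,\Lambda_k$ have disjoint closures. For each $i$, let $m_i$ be an essential critical value of $V$ in $\Lambda_i$ such that $(F_{m_i})$ holds. Then for all small $\eps$ there are a stationary solution $\sum_{i=1}^kt_{i,\eps}\chi_{E_{i,\eps}}$ of \eqref{P}, with $t_{i,\eps}>0$ and $E_{i,\eps}$ convex, and points $y_{i,\eps}\in\Lambda_i$ such that
$$V(y_{i,\eps})\to m_i,\qquad\nabla V(y_{i,\eps})\to0.$$
Every sequence $\eps\to0$ has a subsequence along which $t_{i,\eps}\to t_i>0$ and $(E_{i,\eps}-y_{i,\eps})/\eps\to B_{r_i}$ in $C^2$, where
\begin{equation}\label{tr}
f(t_i)=m_i+\frac N{r_i},\qquad\frac{F(t_i)}{t_i}=m_i+\frac{N-1}{r_i}.
\end{equation}
\item[(b)] Conversely, let $u_n$ be stationary solutions with $\eps_n\to0$, and let $V\in C^1(B_{2\rho}(x_0))$. Suppose that $\liminf\eps_n^{-N}\int_{B_\rho(x_0)}|u_n|>0$ and that
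$$
\eps_n^{-N}\big(|u_n|+|f(u_n)u_n|+|F(u_n)|\big)\to0\quad\mbox{in }L^1_{loc}(B_{2\rho}(x_0)\setminus\{x_0\}).
$$
Then $\nabla V(x_0)=0$.
\end{itemize}
\end{theorem}

The topological hypothesis in (a) cannot simply be dropped, and for peaks of this form $(F_m)$ is necessary up to the case of equality, which we do not treat. See Remark \ref{Rsharp}.

Our last result describes the ground states, which are the solutions found in \cite{AP}. All nontrivial solutions belong to $\mathcal N_\eps=\{u\in X\setminus\{0\}:\|u\|_\eps=\int f(u)u\}$. A \emph{ground state} is a nontrivial solution with energy $c_\eps=\inf_{\mathcal N_\eps}I_\eps$. We use the following conditions.
\begin{itemize}
\item[$(f_1)$] $f$ is an increasing homeomorphism of $\R$.
\item[$(f_2)$] $M_0:=\sup_{t\neq0}h(t,V_0)>\limsup_{|t|\to\infty}F(t)/|t|^{1^*}$.
\item[$(V_R)$] $0<V_0<\lim_{R\to\infty}\essinf_{|x|>R}V\le\infty$.
\end{itemize}
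Given $(f_1)$, condition $(f_2)$ holds for all subcritical $f$, and it holds for \eqref{crit}. Under these conditions $0<M_0<\infty$, and the set $\mathcal T\subset\R\setminus\{0\}$ of maximum points of $h(\cdot,V_0)$ is nonempty and compact. Put
$$
c_0=\omega\Big(\frac{N-1}{M_0}\Big)^{N-1},\qquad r_t=\frac{(N-1)|t|}{F(t)-V_0|t|}\quad(t\in\mathcal T),\qquad r_*=\min_{t\in\mathcal T}r_t .
$$

\begin{theorem}\label{T3}
Assume $(H)$ and $(f_1)$.
\begin{itemize}
\item[(a)] For every $\eps>0$, every ground state has the form $t\chi_E$. It is stationary if $V$ is continuous.
\item[(b)] Assume also $(f_2)$ and $(V_R)$. Then ground states exist for small $\eps$, and $\eps^{-N}c_\eps\to c_0$. If $t_n\chi_{E_n}$ are ground states with $\eps_n\to0$, there is a bounded sequence $(y_n)$ such that, along a subsequence,
$$
t_n\to t\in\mathcal T,\qquad\frac{E_n-y_n}{\eps_n}\to B_{r_t}\ \mbox{ in }C^{1,\alpha}\ \ (\alpha<1/2),\qquad\frac1{|E_n|}\int_{E_n}V\to V_0 .
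$$
\item[(c)] Assume in addition that $V$ is continuous and has finitely many global minimum points $x_j$, near which it is $C^2$, with $D^2V(x_j)>0$. Let $\Delta_*=\min_j\Delta V(x_j)$. Then
$$
c_\eps=c_0\,\eps^N\Big(1+\frac{r_*^3\Delta_*}{2(N+2)}\,\eps^2+o(\eps^2)\Big).
$$
In (b) we have $r_t=r_*$ and, along a subsequence, $|y_n-x_j|=o(\eps_n)$ for some $j$ with $\Delta V(x_j)=\Delta_*$.
\item[(d)] If moreover there is only one such $j$, and $f(t)=|t|^{p-2}t$ with $1<p<1^*$, then for small $\eps$ the ground state is unique up to sign.
\end{itemize}
\end{theorem}

Several ideas used below come from other works. The relation between the $1$-Laplacian and Cheeger or calibrable sets is developed in \cite{BCN,KF,ACC}. Molino Salas and Segura de Le\'on \cite{MoS} observed that the Dirichlet problem in a ball has explicit solutions whatever the growth of $f$. Milbers and Schuricht \cite{MiS} used inner variations as an additional condition in the eigenvalue problem. The reduction in Section 4 is the classical one for small spheres of prescribed mean curvature, see \cite{Ye,EFP}, and inequality \eqref{wp} is a weighted Poincar\'e inequality of the type in \cite{BS}. The use of almost minimality in Section 5 follows \cite{FM,CL}.

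Section 2 collects the tools. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 3, 4 and 5, respectively.

\section{Preliminary results}

We refer to \cite{Ma} for sets of finite perimeter, and we identify sets that differ by a null set. By the coarea formula,
\begin{equation}\label{coarea}
\|w\|_\eps=\int_0^\infty\big[\Pe(\{w>s\})+\Pe(\{w<-s\})\big]ds\ge\int_0^\infty\Pe(\{|w|>s\})\,ds .
\end{equation}
For $A,E\in\mathcal A$ and $K$ convex,
\begin{equation}\label{sub}
\Pe(A\cap E)+\Pe(A\cup E)\le\Pe(A)+\Pe(E),\qquad\Pe(A\cap K)\le\Pe(A),
\end{equation}
since both inequalities hold for $P$, and $V\ge0$.

Let $\Sp=\partial B_1$. For $\varphi:\Sp\to(-1,\infty)$ put $\Omega_\varphi=\{s\theta:\theta\in\Sp,\ 0\le s<1+\varphi(\theta)\}$. We say that $\Omega_n\to B_r$ in $C^{k,\alpha}$ if, for large $n$, $\Omega_n=r\Omega_{\varphi_n}$ with $\varphi_n\to0$ in $C^{k,\alpha}(\Sp)$. We shall use two known results.
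\begin{itemize}
\item[(I)] If $|E|=|B_r|$, then $P(E)\ge P(B_r)\big(1+c_N\min_y(|E\triangle B_r(y)|/|E|)^2\big)$, with $c_N>0$ \cite{FMP}. In particular $P(E)\ge N\omega^{1/N}|E|^{1-1/N}$.
\item[(R)] Let $\Omega_n$ be uniformly bounded sets with $\Omega_n\to B_r$ in $L^1$. Suppose there are $C,\rho_0>0$ such that $P(\Omega_n)\le P(A)+C|A\triangle\Omega_n|$ whenever $A\triangle\Omega_n$ is compactly contained in a ball of radius $\rho_0$. Then $\Omega_n\to B_r$ in $C^{1,\alpha}$ for all $\alpha<1/2$. See \cite[Part III]{Ma} and \cite{CL}.
\end{itemize}

\subsection{The Euler--Lagrange conditions}

Taking $w=0$ and $w=2u$, we see that \eqref{sol} is equivalent to
\begin{equation}\label{sol2}
\int f(u)u=\|u\|_\eps\qquad\mbox{and}\qquad\int f(u)w\le\|w\|_\eps\quad\mbox{for all }w\in X.
\end{equation}
If $V$ is $C^1$ near the support of $Y$, a change of variables turns stationarity into
\begin{equation}\label{inner}
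\eps\int(\dv Y-\sigma\cdot DY\sigma)\,d|Du|+\int\big(V|u|-F(u)\big)\dv Y+\int|u|\,\nabla V\cdot Y=0,
\end{equation}
where $\sigma=Du/|Du|$. Let $u=t\chi_E$, with $t>0$ and $E$ bounded and of class $C^2$, and let $V$ be $C^1$ near $\overline E$. Then stationarity means
\begin{equation}\label{pmc}
\eps H_E+V=F(t)/t\quad\mbox{on }\partial E,
\end{equation}
where $H_E$ is the sum of the principal curvatures.

\begin{lemma}\label{Lcrit}
Let $E\in\mathcal A$ and $f(t)\sgn t=\lambda:=\Pe(E)/|E|$. If
\begin{equation}\label{cheeger}
\lambda|A\cap E|\le\Pe(A)\quad\mbox{for all }A\in\mathcal A,
\end{equation}
then $t\chi_E$ is a solution. If $E$ is contained in a convex set $K$, it suffices to check \eqref{cheeger} for $A\subset K$.
\end{lemma}
\begin{proof}
The equality in \eqref{sol2} is clear. By \eqref{cheeger} and \eqref{coarea},
$$
\int f(t\chi_E)w\le\lambda\int_E|w|=\int_0^\infty\lambda\,|E\cap\{|w|>s\}|\,ds\le\|w\|_\eps .
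$$
The last assertion follows from \eqref{sub}.
\end{proof}

Solutions that are far enough apart do not interact at all.

\begin{lemma}\label{Lsum}
Let $V_0>0$ and $\ell=\eps/V_0$. Let $u_1,\dots,u_k$ be bounded solutions, with $u_i=0$ outside $B_i=B_{\rho_i}(y_i)$. If the balls $B_i'=B_{\rho_i+\ell}(y_i)$ are disjoint, then $u=\sum u_i$ is a solution. It is stationary if all the $u_i$ are.
\end{lemma}
\begin{proof}
The supports are at positive distance from each other, so $f(u)=\sum f(u_i)$, and $\|\cdot\|_\eps$ and $I_\eps$ are additive, also after a small deformation. Only the inequality in \eqref{sol2} needs a proof. For $w\in C^1(\R^N)$ and $\theta\in\Sp$,
$$
|w(y_i+\rho_i\theta)|\le\int_{\rho_i}^{\rho_i+\ell}\Big(|\nabla w|+\frac{|w|}\ell\Big)(y_i+s\theta)\,ds .
$$
Since $\rho_i^{N-1}\le s^{N-1}$, this gives $\eps\int_{\partial B_i}|w|\le\int_{B_i'\setminus B_i}(\eps|\nabla w|+V|w|)$. Hence
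$$
\int f(u)w\le\sum_i\|w\chi_{B_i}\|_\eps\le\eps\int_{\R^N}|\nabla w|+\int_{\bigcup B_i'}V|w| .
$$
For $w\in X$, apply this to the mollifications of $w$ and pass to the limit.
\end{proof}

\section{Existence and concentration without Rabinowitz's condition}

\subsection{Existence results}

Fix $\eps>0$ and $x\in\R^N$, and set $\lambda(\rho)=\inf\{\Pe(E)/|E|:E\in\mathcal A,\ E\subset B_\rho(x)\}$.

\begin{lemma}\label{Llambda}
The infimum $\lambda(\rho)$ is attained and is continuous in $\rho$. It tends to $\infty$ as $\rho\to0$, and to $\lambda_\eps$ as $\rho\to\infty$.
\end{lemma}
\begin{proof}
By the isoperimetric inequality,
\begin{equation}\label{vol}
\Pe(E)/|E|\ge\eps N(\omega/|E|)^{1/N}.
\end{equation}
Thus $\lambda(\rho)\ge\eps N/\rho$. Moreover, subsets of a fixed ball with bounded quotient have bounded perimeter and volume bounded away from zero. Compactness in $BV$ and lower semicontinuity of $\Pe$ show that $\lambda(\rho)$ is attained and is lower semicontinuous in $\rho$.

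Now let $\rho_n\to\rho\in(0,\infty]$, and let $E\in\mathcal A$ be contained in $B_\rho(x)$. By \eqref{sub},
$$
\limsup_n\lambda(\rho_n)\le\lim_n\frac{\Pe(E)}{|E\cap B_{\rho_n}(x)|}=\frac{\Pe(E)}{|E|}.
$$
This gives upper semicontinuity and the limit at infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(a)]
If $f(t)\sgn t>\lambda_\eps$, Lemma \ref{Llambda} gives $\rho$ with $\lambda(\rho)=f(t)\sgn t$. Let $E$ attain $\lambda(\rho)$. Then $t\chi_E$ is a solution, by Lemma \ref{Lcrit} with $K=B_\rho(x)$.

Suppose now that $f(t)\sgn t\le\lambda_\eps$ for all $t$. If $u\ne0$ is a solution, then
$$
\lambda_\eps\int|u|\le\int_0^\infty\Pe(\{|u|>s\})\,ds\le\|u\|_\eps=\int f(u)u\le\lambda_\eps\int|u| .
$$
Equality holds throughout. So some level set of $|u|$ attains $\lambda_\eps$, and $f(u)\sgn u=\lambda_\eps$ a.e.\ on $\{u\ne0\}$. Conversely, if $E$ attains $\lambda_\eps=f(t)\sgn t$, then Lemma \ref{Lcrit} applies to $t\chi_E$.
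\end{proof}

\subsection{Concentration behavior}

\begin{proof}[Proof of Theorem \ref{T1}(b)]
Put $\mu_i=f(t_i)\sgn t_i$, and choose $R$ with $N/R+\overline V(x_i)<\mu_i$ for all $i$. Take $x=x_i$ in the definition of $\lambda(\rho)$. Testing with the ball itself gives $\lambda(\eps R)<\mu_i$ for small $\eps$, so $\lambda(\rho)=\mu_i$ for some $\rho<\eps R$. As above we obtain a solution $t_i\chi_{E_{i,\eps}}$ with $E_{i,\eps}\subset B_{\eps R}(x_i)$, and \eqref{vol} gives $|E_{i,\eps}|\ge\omega(N\eps/\mu_i)^N$. For small $\eps$ the sum of these solutions is a solution, by Lemma \ref{Lsum}.
\end{proof}

\section{Stationary solutions and critical points of the potential}

\subsection{Existence results}

We begin with the inequality that will give \eqref{cheeger}.

\begin{lemma}\label{Lcal}
There is $\delta>0$ with the following property. Let $\Omega=\Omega_\varphi$ with $\|\varphi\|_{C^2}<\delta$, and let $\kappa\in L^\infty(\Omega)$ satisfy $|\kappa-N|<\delta$ and $\int_\Omega\kappa=P(\Omega)$. Then $\Omega$ is convex, and $\int_A\kappa\le P(A)$ for all $A\subset\Omega$ of finite perimeter.
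\end{lemma}
\begin{proof}
Convexity is clear for small $\delta$. Let $g(\xi)=|\xi|/(1+\varphi(\xi/|\xi|))$, so that $\Omega=\{g<1\}$. We claim that, with $C=C(N)$,
\begin{equation}\label{wp}
\min\{|A|,|\Omega\setminus A|\}\le C\int_{\partial^*A}(1-g)\,d\Hm .
\end{equation}
The map $\xi\mapsto(1+\varphi(\xi/|\xi|))\xi$ is uniformly bi-Lipschitz, so it is enough to treat $\Omega=B_1$. Let $s_0=\frac{2N+1}{2N+2}$. Among $A$ and $B_1\setminus A$, choose one that fills at most half of $B_{s_0}$, and let $w$ be its characteristic function. The relative isoperimetric inequality gives $\int_{B_{s_0}}w\le C|Dw|(B_{s_0})$. Also
$$
\int_{B_1}\big((N+1)|\xi|-N\big)w=-\int_{B_1}w\dv\big((1-|\xi|)\xi\big)\le\int_{B_1}(1-|\xi|)\,d|Dw| .
$$
The weight on the left is at least $1/2$ outside $B_{s_0}$ and at least $-N$ inside. This proves \eqref{wp}.

The field $z=g\nabla g/|\nabla g|$ is $1$-homogeneous and Lipschitz, satisfies $|z|=g$, and equals the outer normal on $\partial\Omega$. Its divergence tends to $N$ uniformly as $\|\varphi\|_{C^2}\to0$. Thus $\psi=\kappa-\dv z$ has zero mean on $\Omega$, and $C\|\psi\|_\infty\le1$ if $\delta$ is small. Consequently
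$$
\int_A\kappa=\int_A\dv z+\int_A\psi\le\int_{\partial^*A}g\,d\Hm+\|\psi\|_\infty\min\{|A|,|\Omega\setminus A|\}\le P(A).\qedhere
$$
\end{proof}

We now reduce the problem to $N+1$ variables. Let $l\in\{1,2\}$, let $V\in C^l(U)$ with $U$ open, and let $F\in C^l(0,\infty)$. The case $l=2$ is needed only for Theorem \ref{T3}(d). Let $\mathcal K$ be a compact set of points $p=(t,y)\in(0,\infty)\times U$ with $F(t)>tV(y)$, and put
$$
r=r(p)=\frac{N-1}{F(t)/t-V(y)} .
$$
Let $H(\varphi)$ be the mean curvature of $\partial\Omega_\varphi$ at $(1+\varphi(\theta))\theta$, and define
$$
\mathcal G(\varphi,p,\eps)=H(\varphi)-(N-1)+r\big[V\big(y+\eps r(1+\varphi)\theta\big)-V(y)\big].
$$
For $\eps>0$ and $E=y+\eps r\Omega_\varphi$ we have
\begin{equation}\label{G}
\eps H_E+V-F(t)/t=\mathcal G/r\quad\mbox{on }\partial E .
\end{equation}
Fix $q>N$. Let $Z$ be the span of the functions $\theta_1,\dots,\theta_N$ on $\Sp$, and let $Z^\perp$ denote the functions $L^2$-orthogonal to $Z$.

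\begin{proposition}\label{Pred}
There are $\delta,\eps_0>0$ such that, for $|\eps|<\eps_0$ and $p$ in a neighborhood of $\mathcal K$, exactly one $\varphi=\varphi(p,\eps)\in Z^\perp$ with $\|\varphi\|_{W^{2,q}}<\delta$ satisfies $\mathcal G(\varphi,p,\eps)\in Z$. For $\eps>0$ put
$$E=E(p,\eps)=y+\eps r\Omega_{\varphi(p,\eps)},\qquad\Psi_\eps(p)=\eps^{-N}I_\eps(t\chi_E).$$
Then the following hold.
\begin{itemize}
\item[(i)] As $\eps\to0$, $\varphi(p,\eps)\to0$ in $C^2(\Sp)$ uniformly on $\mathcal K$, and $\Psi_\eps\to\Psi_0$ in $C^l(\mathcal K)$, where
$$
\Psi_0(t,y)=\omega\,t\,r^{N-1}=\omega\Big(\frac{N-1}{h(t,V(y))}\Big)^{N-1}.
$$
\item[(ii)] For small $\eps>0$ and $p\in\mathcal K$, we have $\nabla\Psi_\eps(p)=0$ if and only if $t\chi_E$ is a stationary solution.
\end{itemize}
\end{proposition}
\begin{proof}
We have $H(\varphi)=-a^{ij}(\varphi,\nabla\varphi)\nabla_{ij}\varphi+b(\varphi,\nabla\varphi)$, with smooth coefficients and $(a^{ij})$ positive definite. Also $W^{2,q}(\Sp)\subset C^{1,\alpha}(\Sp)$ for some $\alpha>0$. Thus $\mathcal G$ is a $C^l$ map into $L^q(\Sp)$ near $\varphi=0$, $\eps=0$. Moreover $\mathcal G(0,p,0)=0$, and
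$$D_\varphi\mathcal G(0,p,0)=-\Delta_\Sp-(N-1)$$
is an isomorphism from $W^{2,q}\cap Z^\perp$ onto $L^q\cap Z^\perp$. The implicit function theorem and the compactness of $\mathcal K$ give $\varphi(p,\eps)$, of class $C^l$ in $(p,\eps)$, with $\varphi(p,0)=0$.

Write $\mathcal G=\beta\cdot\theta$ with $\beta=\beta(p,\eps)\in\R^N$. As $\eps\to0$ we have $\beta\to0$ and $\varphi,\partial_p\varphi\to0$ in $W^{2,q}$, uniformly on $\mathcal K$. The equation then shows that $a^{ij}\nabla_{ij}\varphi\to0$ in $C^{0,\alpha}$, so $\varphi\to0$ in $C^{2,\alpha}$ by the Schauder estimates. Next,
$$
\Psi_\eps(p)=t\,r^{N-1}\Big[P(\Omega_\varphi)-(N-1)|\Omega_\varphi|+r\int_{\Omega_\varphi}\big(V(y+\eps r\xi)-V(y)\big)d\xi\Big].
$$
The right-hand side is $C^l$ in $(p,\eps)$ for $|\eps|<\eps_0$, and equals $\Psi_0$ at $\eps=0$. This proves (i).

Parametrize $\partial E$ by $\Xi(\theta)=y+\eps r(1+\varphi(\theta))\theta$. By the first variation formulas and \eqref{G}, each partial derivative $\partial$ with respect to $p$ satisfies
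\begin{equation}\label{dPsi}
\eps^N\partial\Psi_\eps=\big(\Pe(E)-f(t)|E|\big)\,\partial t+\frac tr\int_{\partial E}(\beta\cdot\theta)\,(\partial\Xi\cdot\nu)\,d\Hm .
\end{equation}
If $t\chi_E$ is a stationary solution, then $\beta=0$ by \eqref{pmc} and $\Pe(E)=f(t)|E|$ by \eqref{sol2}. Hence $\nabla\Psi_\eps(p)=0$.

Conversely, let $\nabla\Psi_\eps(p)=0$. Since $\partial_{y_i}\Xi=e_i+O(\eps)$ and $\nu=\theta+o(1)$, formula \eqref{dPsi} gives
$$
\int_\Sp(\beta\cdot\theta)(\theta_i+o(1))\,d\Hm=0,\qquad i=1,\dots,N,
$$
with errors uniform on $\Sp\times\mathcal K$. For small $\eps$ this forces $\beta=0$, which is \eqref{pmc}. Then $\partial_t\Psi_\eps=0$ gives $\Pe(E)=f(t)|E|$. In other words, $\kappa(\xi)=r(f(t)-V(y+\eps r\xi))$ satisfies $\int_{\Omega_\varphi}\kappa=P(\Omega_\varphi)$. The oscillation of $\kappa$ tends to $0$ and its mean value tends to $N$, so Lemma \ref{Lcal} applies. After scaling back, it says that $E$ is convex and that $f(t)|A|\le\Pe(A)$ for $A\subset E$. By Lemma \ref{Lcrit} with $K=E$, the function $t\chi_E$ is a solution.
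\end{proof}

It remains to find critical points, although $h$ may be very degenerate in $t$. Let $m>0$ be an essential critical value of $V$ in $\Lambda$, and assume $(F_m)$. Since $h(t,m)<0$ for small $t>0$, the number $M=\max_{(0,T]}h(\cdot,m)$ is positive and is attained on a compact subset of $(0,T)$. Let $J=[t',t'']$, possibly a point, be a connected component of that subset. Put
$$v(t)=\frac{F(t)}t-Mt^{1/(N-1)}.$$
Then $v\le m$ on $(0,T]$, with equality exactly where $h(\cdot,m)=M$, and
\begin{equation}\label{Theta}
\Theta_0(t,y):=-h(t,V(y))=-M+t^{-1/(N-1)}\big(V(y)-v(t)\big).
\end{equation}

\begin{lemma}\label{Lfin}
Let $\Theta_\eps\to\Theta_0$ in $C^1([t'/2,T]\times\overline\Lambda)$. Then for small $\eps$ the function $\Theta_\eps$ has an interior critical point $(t_\eps,y_\eps)$, with $\mathrm{dist}(t_\eps,J)\to0$, $V(y_\eps)\to m$ and $\nabla V(y_\eps)\to0$.
\end{lemma}
\begin{proof}
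The last limit holds for any family of critical points, by \eqref{Theta}. By a diagonal argument, it suffices to fix a small $\eta>0$ and to find, for small $\eps$, a critical point with $\mathrm{dist}(t,J)<\eta$ and $|V(y)-m|<\eta$.

\emph{Case 1: $(V_L)$ holds.} Take $\eta$ so small that the tangential gradient of $V$ does not vanish on $\partial\Lambda\cap\{|V-m|\le\eta\}$. There are points with $v<m$ arbitrarily close to $J$ on both sides. By the mean value theorem we can choose $a\in(t'-\eta,t')$ and $b\in(t'',t''+\eta)$ such that
$$v'(a)>0>v'(b),\qquad v>m-\eta\ \mbox{ on }[a,b].$$
Let $D=[a,b]\times\overline\Lambda$ and
$$
d_\eps=\inf\Big\{\max_Q\Theta_\eps\circ\gamma:\ \gamma\in C(Q,D),\ \gamma(x)=(t',x)\mbox{ for }x\in Q_0\Big\}.
$$
Every such $\gamma$ meets $\{V\ge m\}$, where $\Theta_0\ge-M$. Using maps whose first component is constant, we get $d_0=-M>\sup_{Q_0}\Theta_0(t',\cdot)$. Hence $d_\eps\to-M$, and $d_\eps>\sup_{Q_0}\Theta_\eps(t',\cdot)$ for small $\eps$.

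We claim that there is $p_\eps=(t_\eps,y_\eps)\in D$ such that $\Theta_\eps(p_\eps)=d_\eps$ and $\nabla\Theta_\eps(p_\eps)\cdot e\ge0$ for all $e$ in the tangent cone of $D$ at $p_\eps$. Otherwise, each point of the compact set $D\cap\{\Theta_\eps=d_\eps\}$ has a direction of strict descent in the interior of its tangent cone. A partition of unity gives a smooth vector field that vanishes on $\{t'\}\times Q_0$. Its forward flow preserves $D$, does not increase $\Theta_\eps$, and strictly decreases it near the level $d_\eps$. Composing an almost optimal $\gamma$ with this flow contradicts the definition of $d_\eps$.

By \eqref{Theta}, $V(y_\eps)-v(t_\eps)\to0$. So $|V(y_\eps)-m|<\eta$ for small $\eps$, and
$$
\nabla\Theta_\eps(p_\eps)=t_\eps^{-1/(N-1)}\big(-v'(t_\eps),\nabla V(y_\eps)\big)+o(1).
$$
The choices $e=(1,0)$ and $e=(-1,0)$ exclude $t_\eps=a$ and $t_\eps=b$, respectively. Vectors tangent to $\partial\Lambda$ exclude $y_\eps\in\partial\Lambda$. Thus $p_\eps$ is an interior critical point.

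\emph{Case 2: $(V_D)$ holds.} In the same way, choose $a\in(t'-\eta,t')$ and $b\in(t'',t''+\eta)$ with $\partial_th(a,m)>0>\partial_th(b,m)$. Let $\Lambda'=\Lambda\cap\{|V-m|<\eta'\}$, with $\eta'<\eta$ so small that $\partial_t\Theta_0(a,\cdot)<0<\partial_t\Theta_0(b,\cdot)$ on $\overline{\Lambda'}$. The linear homotopy between $\nabla\Theta_0$ and $(t-t',\nabla V(y))$ has no zero on the boundary of $(a,b)\times\Lambda'$. By excision, for small $\eps$,
$$
\deg\big(\nabla\Theta_\eps,(a,b)\times\Lambda',0\big)=\deg(\nabla V,\Lambda,0)\neq0.\qedhere
$$
\end{proof}

\subsection{Concentration behavior}

\begin{proof}[Proof of Theorem \ref{T2}(a)]
By Lemma \ref{Lsum} we may assume $k=1$. Apply Proposition \ref{Pred} with $l=1$ and
$$\mathcal K=\{(t,y)\in[t'/2,T]\times\overline\Lambda:\ h(t,V(y))\ge M/4\}.$$
Let $\zeta$ be a smooth function of $h(t,V(y))$ that equals $0$ for $h\le M/3$ and $1$ for $h\ge M/2$. The functions
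$$
\Theta_\eps=(1-\zeta)\Theta_0-\zeta\,(N-1)\big(\omega/\Psi_\eps\big)^{1/(N-1)}
$$
converge to $\Theta_0$ in $C^1([t'/2,T]\times\overline\Lambda)$. Let $p_\eps=(t_\eps,y_\eps)$ be given by Lemma \ref{Lfin}. Since $h(t_\eps,V(y_\eps))\to M$, we have $\zeta=1$ near $p_\eps$, and so $\nabla\Psi_\eps(p_\eps)=0$. Hence $t_\eps\chi_{E(p_\eps,\eps)}$ is a stationary solution.

Along a subsequence $t_\eps\to t\in J$, and $(E(p_\eps,\eps)-y_\eps)/\eps\to B_r$ in $C^2$, where $(N-1)/r=F(t)/t-m$. Together with $\partial_th(t,m)=0$, this gives \eqref{tr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(b)]
Let $\eta\in C_c^\infty(B_{2\rho}(x_0)\setminus\{x_0\})$ with $0\le\eta\le1$. Taking $w=(1-\eta)u_n$ in \eqref{sol}, we find
$$
\eps_n\int\eta\,d|Du_n|\le\int\eta f(u_n)u_n+\eps_n\int|u_n||\nabla\eta|=o(\eps_n^N).
$$
Now let $0\le\zeta\in C_c^\infty(B_{2\rho}(x_0))$ be equal to $1$ on $B_\rho(x_0)$, and take $Y=\zeta e_i$ in \eqref{inner}. The first two terms are $o(\eps_n^N)$, so $\int\zeta|u_n|\nabla V=o(\eps_n^N)$. By hypothesis $\int\zeta|u_n|\ge c\,\eps_n^N$, and the probability measures $\zeta|u_n|dx/\int\zeta|u_n|$ converge to $\delta_{x_0}$. Hence $\nabla V(x_0)=0$.
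\end{proof}

\begin{remark}\label{Rsharp}
The potential $V(x)=2+\tanh(x_1^3)$ has critical points, but admits no nontrivial stationary solution. Indeed, \eqref{inner} with $Y=\zeta(x/R)e_1$, where $\zeta=1$ near $0$, gives $\int|u|\,\partial_1V=0$ as $R\to\infty$.

As for $(F_m)$, let $t_n\chi_{E_n}$ be nontrivial stationary solutions with $\eps_n\to0$, $t_n\to t>0$, $E_n\subset B_{\eps_nR}(y_n)$ and $y_n\to x_0$. Suppose that $V$ is $C^1$ near $x_0$, and put $m=V(x_0)$. By \eqref{sol2} and the isoperimetric inequality, $\eps_nP(E_n)/|E_n|\to f(t)-m\ge N/R$. Then \eqref{inner}, with $Y=x-y_n$ near $E_n$, gives $t(f(t)-m)=1^*(F(t)-mt)>0$. So $(F_m)$ must hold with $\le$ in its second inequality.
\end{remark}

\section{Ground states under Rabinowitz's condition}

\subsection{Existence results}

Assume $(f_1)$. The Legendre transform $F^*$ is $C^1$ and strictly convex, has its minimum $F^*(0)=0$ at the origin, and satisfies $F^*(f(t))=f(t)t-F(t)$. For $a,b>0$ and $E\in\mathcal A$ put
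\begin{equation}\label{Gamma}
\Gamma^\pm(a,b)=bF^*(\pm a/b)=\max_{\pm t\ge0}\big(|t|a-F(t)b\big),\qquad\En^\pm_\eps(E)=\Gamma^\pm(\Pe(E),|E|).
\end{equation}
The maximum is attained at $t=f^{-1}(\pm a/b)$. The function $\Gamma^\pm$ is $C^1$, convex and $1$-homogeneous, with gradient $(|t|,-F(t))$.

\begin{proposition}\label{Pset}
We have $c_\eps=\inf\En_\eps^\pm(E)$, where the infimum is over $E\in\mathcal A$ and both signs. The ground states are exactly the functions $t\chi_E$ such that $(E,\pm)$ attains this infimum and $f(t)=\pm\Pe(E)/|E|$.
\end{proposition}
\begin{proof}
If $f(t)=\pm\Pe(E)/|E|$, then $t\chi_E\in\mathcal N_\eps$ and $I_\eps(t\chi_E)=\En_\eps^\pm(E)$. Conversely, let $u\in\mathcal N_\eps$ and $E_s^\pm=\{\pm u>s\}$. By \eqref{coarea},
$$
\sum_\pm\int_0^\infty\Big(\Pe(E_s^\pm)-\int_{E_s^\pm}|f(u)|\Big)ds=0 .
$$
So some $E=E_s^\pm$ of positive measure satisfies $\Pe(E)\le\int_E|f(u)|$. Jensen's inequality gives
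$$
I_\eps(u)=\int_{\R^N}F^*(f(u))\ge\int_EF^*(f(u))\ge|E|\,F^*\Big(\frac1{|E|}\int_Ef(u)\Big)\ge\En_\eps^\pm(E).
$$
This proves the formula for $c_\eps$. If $I_\eps(u)=c_\eps$, equality holds throughout. Then $(E,\pm)$ is a minimizer, $u=0$ outside $E$, and $f(u)=\pm\Pe(E)/|E|$ on $E$.

It remains to show that a minimizer $(E,\pm)$ yields a solution. Let $\lambda=\Pe(E)/|E|$ and $A\in\mathcal A$. We have $\Pe(A\cap E)\ge\lambda|A\cap E|$, since otherwise the first expression in \eqref{Gamma} would give $\En_\eps^\pm(A\cap E)<\En_\eps^\pm(E)$. We also have $\Pe(A\cup E)\ge\Pe(E)$, since otherwise the second expression would give $\En_\eps^\pm(A\cup E)<\En_\eps^\pm(E)$. Now \eqref{sub} yields \eqref{cheeger}, and Lemma \ref{Lcrit} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(a)]
Only stationarity is left. Let $E_\tau=(\mathrm{id}+\tau Y)(E)$. If $V$ is continuous, then $\Pe(E_\tau)$ and $|E_\tau|$ are differentiable at $\tau=0$ \cite[Chapter 17]{Ma}. By minimality, at $\tau=0$,
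$$
0=\frac d{d\tau}\En_\eps^\pm(E_\tau)=|t|\frac d{d\tau}\Pe(E_\tau)-F(t)\frac d{d\tau}|E_\tau|=\frac d{d\tau}I_\eps(t\chi_{E_\tau}).\qedhere
$$
\end{proof}

From now on assume also $(f_2)$ and $(V_R)$. For the constant potential $V_0$ and $\eps=1$, the energy of $B_r$ is
$$
e^\pm(r)=\omega\max_{\pm t\ge0}\big(N|t|r^{N-1}-(F(t)-V_0|t|)r^N\big).
$$

\begin{lemma}\label{Laut}
We have $e^\pm(r)\ge c_0$, with equality if and only if $r=r_t$ for some $t\in\mathcal T$ with $\pm t>0$. In that case $|f(t)|=V_0+N/r_t$ and $c_0=\omega|t|r_t^{N-1}$. Moreover $\liminf e^\pm(r)>c_0$, both as $r\to0$ and as $r\to\infty$.
\end{lemma}
\begin{proof}
Choose $t$ of the given sign with $\omega|t|r^{N-1}=c_0$. This gives
$$
e^\pm(r)\ge c_0\Big(N-(N-1)\frac{h(t,V_0)}{M_0}\Big)\ge c_0 .
$$
The claim on the lower limits follows from $(f_2)$ and from $h(t,V_0)\to-\infty$ as $t\to0$. Equality forces $t\in\mathcal T$, and for $t\in\mathcal T$ the relation $\omega|t|r^{N-1}=c_0$ is equivalent to $r=r_t$. Conversely, if $t\in\mathcal T$, then $\partial_th(t,V_0)=0$, that is, $|f(t)|=V_0+N/r_t$. So $t$ attains the maximum defining $e^\pm(r_t)$, and $e^\pm(r_t)=c_0$.
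\end{proof}

For $E\in\mathcal A$ with $|E|=|B_{\eps r}|$, set
$$
\mathcal D(E)=\eps^{1-N}\big(P(E)-P(B_{\eps r})\big)+\eps^{-N}\int_E(V-V_0).
$$
Both terms are nonnegative. By the convexity of $\Gamma^\pm$,
\begin{equation}\label{low}
\eps^{-N}\En_\eps^\pm(E)\ge e^\pm(r)+\big|f^{-1}(\pm(V_0+N/r))\big|\,\mathcal D(E).
\end{equation}
Thus $c_\eps\ge c_0\eps^N$. Testing with balls $B_{\eps r_t}(x)$, where $t\in\mathcal T$ and $x$ is a Lebesgue point of $V$ with $V(x)$ close to $V_0$, we obtain $\eps^{-N}c_\eps\to c_0$. Fix $R$ such that $\essinf_{|x|>R-1}V>V_0$.

\begin{lemma}\label{Lcomp}
Let $\eps_n\to0$ and $\eps_n^{-N}\En^\pm_{\eps_n}(E_n)\to c_0$, with a fixed sign. Along a subsequence, $\mathcal D(E_n)\to0$, and there are $t\in\mathcal T$ of that sign and points $y_n$ with $\limsup|y_n|\le R-1$ such that $(E_n-y_n)/\eps_n\to B_{r_t}$ in $L^1$.
\end{lemma}
\begin{proof}
Let $|E_n|=|B_{\eps_nr_n}|$. By \eqref{low} and Lemma \ref{Laut}, $\mathcal D(E_n)\to0$ and, along a subsequence, $r_n\to r_t$. The points $y_n$ are given by (I). If $\limsup|y_n|>R-1$, then $\eps_n^{-N}\int_{E_n}(V-V_0)$ could not tend to zero.
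\end{proof}

\begin{proposition}\label{Pex}
For small $\eps$ the infimum in Proposition \ref{Pset} is attained.
\end{proposition}
\begin{proof}
By Lemma \ref{Lcomp} there is $C$ with the following property. Given $\delta>0$, if $\eps$ is small and $\En_\eps^\pm(E)\le c_\eps+\eps^{N+1}$, then
$$
\Pe(E)\le C\eps^N,\qquad|E\cap B_R|\ge\eps^N/C,\qquad|E\setminus B_R|\le\delta\eps^N .
$$
Fix such an $\eps$ and a minimizing sequence $(E_k)$ with a fixed sign. Along a subsequence, $E_k\to E$ in $L^1_{loc}$ and $|E_k|\to|E|+\mu\eps^N$, where $|E|\ge\eps^N/C$ and $0\le\mu\le\delta$. For a.e.\ $\rho$,
$$
P(E_k)\ge P(E_k;B_\rho)+N\omega^{1/N}|E_k\setminus B_\rho|^{1-1/N}-\Hm(E_k\cap\partial B_\rho).
$$
Along a further subsequence, $\Hm(E_k\cap\partial B_\rho)\to\Hm(E\cap\partial B_\rho)$ for a.e.\ $\rho$, and this limit is an integrable function of $\rho$. Let $k\to\infty$, and then let $\rho\to\infty$ along a suitable sequence. Using Fatou's lemma for the potential term, we get
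$$
\liminf_k\Pe(E_k)\ge\Pe(E)+\eps^NN\omega^{1/N}\mu^{1-1/N}.
$$
Put $t=f^{-1}(\pm\Pe(E)/|E|)$. By \eqref{Gamma},
$$
c_\eps\ge\En_\eps^\pm(E)+\eps^N\big(|t|N\omega^{1/N}\mu^{1-1/N}-F(t)\mu\big).
$$
Since $V_0\le|f(t)|\le C^2$, the last term is nonnegative if $\delta$ was chosen small enough. Hence $E$ is a minimizer.
\end{proof}

\subsection{Concentration behavior}

\begin{proof}[Proof of Theorem \ref{T3}(b)]
Existence follows from Propositions \ref{Pset} and \ref{Pex}. Given ground states $t_n\chi_{E_n}$, apply Lemma \ref{Lcomp} along a subsequence. Put $\Omega_n=(E_n-y_n)/\eps_n$ and
$$\mathcal Q_n(A)=P(A)+\int_AV(y_n+\eps_n\xi)\,d\xi.$$
Since $\mathcal D(E_n)\to0$, the mean value of $V$ on $E_n$ tends to $V_0$, and $|f(t_n)|=\mathcal Q_n(\Omega_n)/|\Omega_n|\to V_0+N/r_t$. So $t_n\to t$. It remains to verify the hypotheses of (R).

We claim that there is $C$ such that
\begin{equation}\label{qmin}
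\mathcal Q_n(\Omega_n)\le\mathcal Q_n(A)+C|A\triangle\Omega_n|\qquad\mbox{whenever }|A\triangle\Omega_n|\le|\Omega_n|/2 .
\end{equation}
We may assume $\mathcal Q_n(A)\le\mathcal Q_n(\Omega_n)$. Then $s=f^{-1}(\pm\mathcal Q_n(A)/|A|)$ lies in a fixed compact subset of $\R\setminus\{0\}$. By \eqref{Gamma} and minimality,
$$
|s|\mathcal Q_n(\Omega_n)-F(s)|\Omega_n|\le\Gamma^\pm(\mathcal Q_n(\Omega_n),|\Omega_n|)\le\Gamma^\pm(\mathcal Q_n(A),|A|)=|s|\mathcal Q_n(A)-F(s)|A|,
$$
and \eqref{qmin} follows.

For $\rho\ge r_t$, the functions $\mu_n(\rho)=|\Omega_n\setminus B_\rho|$ tend to zero uniformly. Take $A=\Omega_n\cap B_\rho$ in \eqref{qmin}. Since $V\ge0$, for a.e.\ $\rho\ge r_t$ we obtain
$$
N\omega^{1/N}\mu_n^{1-1/N}\le P(\Omega_n\setminus B_\rho)\le-2\mu_n'+C\mu_n .
$$
For large $n$ this gives $(\mu_n^{1/N})'\le-\omega^{1/N}/4$ wherever $\mu_n>0$. Hence $\Omega_n\subset B_{r_t+1}$ for large $n$. The functions $V(y_n+\eps_n\,\cdot)$ are uniformly bounded on $B_{r_t+2}$, so \eqref{qmin} gives the inequality required in (R) for small balls that meet $B_{r_t+1}$. For the other balls that inequality is trivial.
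\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(c)]
For $a\in\R^N$,
\begin{equation}\label{quad}
\int_{B_r}\tfrac12D^2V(x_j)(a+\xi)\cdot(a+\xi)\,d\xi=\omega r^N\Big(\tfrac12D^2V(x_j)a\cdot a+\frac{r^2\Delta V(x_j)}{2(N+2)}\Big).
\end{equation}
Test with $B_{\eps r_t}(x_j)$, where $r_t=r_*$ and $\Delta V(x_j)=\Delta_*$. By the formula for $\nabla\Gamma^\pm$ and the identity $\omega|t|r_t^{N-1}=c_0$,
$$
\eps^{-N}c_\eps\le c_0+c_0\frac{r_*^3\Delta_*}{2(N+2)}\eps^2+o(\eps^2).
$$
Now take ground states as in (b). Along a subsequence $y_n\to x_j$ for some $j$. Put $a_n=(y_n-x_j)/\eps_n$. The set $\Omega_n$ contains a ball $B_{r_t-o(1)}$. Hence \eqref{low}, Taylor's formula and \eqref{quad} give
$$
\eps_n^{-N}c_{\eps_n}\ge c_0+(1-o(1))\,c_0\,\eps_n^2\Big(\frac{r_t}2D^2V(x_j)a_n\cdot a_n+\frac{r_t^3\Delta V(x_j)}{2(N+2)}\Big).
$$
Comparing the two bounds, we find $r_t=r_*$, $\Delta V(x_j)=\Delta_*$ and $a_n\to0$. Since $(\eps_n)$ was arbitrary, the expansion of $c_\eps$ follows.
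\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(d)]
For $t>0$,
$$\partial_th(t,V_0)=t^{-1^*}\Big((1^*-1)V_0-\frac{1^*-p}p\,t^{p-1}\Big).$$
This function has exactly one zero $t_*$, which is simple. Thus $(t_*,x_j)$ is a nondegenerate minimum point of $\Psi_0$. Apply Proposition \ref{Pred} with $l=2$, taking for $\mathcal K$ a small closed ball around this point. For small $\eps$ the function $\Psi_\eps$ is strictly convex on $\mathcal K$, so it has at most one critical point there. It is therefore enough to show that positive ground states $t_n\chi_{E_n}$, with $\eps_n\to0$, come from critical points of $\Psi_{\eps_n}$ in $\mathcal K$ when $n$ is large.

By (b) and (c), $t_n\to t_*$ and $(E_n-x_j)/(\eps_nr_*)\to B_1$ in $C^{1,\alpha}$. For large $n$, the boundary of this set is a radial graph about each point $a$ with $|a|\le1/2$. Its radial function $\rho_{n,a}$ is continuous in $(a,\theta)$ and converges uniformly to
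$$
\rho_a(\theta)=-a\cdot\theta+\sqrt{1-|a|^2+(a\cdot\theta)^2}.
$$
Since $\int_\Sp\rho_a\theta\,d\Hm=-\omega a$, degree theory gives $a_n\to0$ with $\rho_{n,a_n}\in Z^\perp$. Put $z_n=x_j+\eps_nr_*a_n$. Then $r(t_n,z_n)\to r_*$, and
$$
E_n=z_n+\eps_n\,r(t_n,z_n)\,\Omega_{\varphi_n},\qquad\varphi_n\in Z^\perp,\quad\varphi_n\to0\mbox{ in }C^{1,\alpha}.
$$
By (a) the ground states are stationary, so $\mathcal G(\varphi_n,(t_n,z_n),\eps_n)=0$ in the weak sense. Elliptic regularity and the Schauder estimates give $\varphi_n\to0$ in $C^2$. The uniqueness in Proposition \ref{Pred} shows that $E_n=E((t_n,z_n),\eps_n)$ for large $n$, and part (ii) of that proposition gives $\nabla\Psi_{\eps_n}(t_n,z_n)=0$.
\end{proof}

\begin{remark}
Condition $(V_R)$ cannot be dropped from Theorem \ref{T3}(b). If $V>V_0>0$ a.e.\ and $V\to V_0$ at infinity, then $c_\eps=c_0\eps^N$, and by \eqref{low} there is no ground state for any $\eps$.

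Nor can the centers $y_n$ be replaced in general by a fixed point. If $V=V_0$ on a ball $B$ and $t\in\mathcal T$, then $t\chi_{B_{\eps r_t}(y)}$ is a ground state whenever $B_{\eps r_t}(y)\subset B$. So $y_n$ may converge arbitrarily slowly. Concentration in balls $B_{\eps R}(x_0)$, which is the form stated in \cite[Theorem 1]{AP}, thus holds for the solutions of Theorem \ref{T1}(b) and for the ground states of Theorem \ref{T3}(c), but not for all families of ground states.
\end{remark}

\end{document}
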